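\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\L{\mathscr{L}}
\def\M{\mathscr{M}}
\def\G{\mathcal{G}}
\def\Q{\mathcal{Q}}
\def\T{\mathcal{T}}
\def\O{\mathcal{O}}
\def\X{\mathcal{X}}
\def\Z{\mathcal{Z}}
\def\D{\mathcal{D}}
\def\e{\varepsilon}
\def\z{\zeta}
\def\les{\lesssim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Schauder type estimates for degenerate Kolmogorov equations beyond the Dini condition: the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider Kolmogorov operators
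\[
\L u=\sum_{i,j=1}^m a_{ij}(x,t)\partial^2_{x_ix_j}u+\langle Bx,Du\rangle-\partial_tu
\]
in $\R^{N+1}$, with an arbitrary hypoelliptic drift and coefficients that are only measurable in time. We prove that strong solutions of $\L u=f$ have continuous second order derivatives in $x_1,\dots,x_m$ under two assumptions on $a_{ij}$ and $f$: a Dini condition on their oscillation in a negative norm, and a square Dini condition on their mean oscillation in $x_1,\dots,x_m$ alone. This is strictly weaker than Dini mean oscillation, and the second order derivatives inherit the same regularity. In terms of the sizes $c_j$ of the Littlewood--Paley blocks the result is exact. The necessary and sufficient condition is $\sum c_j<\infty$ in every space variable, together with $\sum jc_j^2<\infty$ in the first $m$ variables.
\end{abstract}

\section{Introduction}

Let $1\le m\le N$. We write $x=(x',x'')\in\R^m\times\R^{N-m}$, and we denote by $D_m$ and $\partial^2$ the gradient and the Hessian matrix with respect to $x'$. The subject of this article is the operator
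\begin{equation}\label{L}
\L u:=\tr\big(A(x,t)\partial^2u\big)+Yu,\qquad Y:=\langle Bx,D\rangle-\partial_t,
\end{equation}
under the following standing hypotheses.

\medskip\noindent{\bf[H.1]} The constant matrix $B$ consists of $m_n\times m_l$ blocks $B_{n,l}$, $0\le n,l\le\kappa$, where $m=m_0\ge\dots\ge m_\kappa\ge1$ and $m_0+\dots+m_\kappa=N$. We have $B_{n,l}=0$ for $l<n-1$, and $B_n:=B_{n,n-1}$ has rank $m_n$ for $1\le n\le\kappa$. The other blocks are arbitrary.

\medskip\noindent{\bf[H.2]} The matrix $A=(a_{ij})$ is measurable and symmetric, and $\lambda I_m\le A\le\Lambda I_m$ for some positive constants $\lambda,\Lambda$.

\medskip
We use the group law of Lanconelli and Polidoro \cite{LP} and the associated dilations,
\[
(x,t)\circ(\xi,\tau)=(\xi+e^{-\tau B}x,\,t+\tau),\qquad
\delta_r={\rm diag}(r^{\alpha_1},\dots,r^{\alpha_N},r^2),
\]
where $\alpha_i=2n+1$ if $x_i$ belongs to the $n$th block. The spatial part of $\delta_r$ is denoted by the same symbol, and $Q:=\sum\alpha_i$. We put
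\begin{gather*}
\|(x,t)\|_K=\max\{|x_1|^{1/\alpha_1},\dots,|x_N|^{1/\alpha_N},|t|^{1/2}\},\\
\Q_r=\{\z:\|\z\|_K<r\},\qquad \Q_r(z)=z\circ\Q_r,\qquad g_{z,r}(\z)=g(z\circ\delta_r\z).
\end{gather*}
Thus $\Q_1=(-1,1)^{N+1}$.

\begin{definition}
For an open set $\O$, the space $S^2(\O)$ consists of the functions $u$ such that $u$ and the distributions $D_mu,\partial^2u,Yu$ belong to $L^2(\O)$. A strong solution of $\L u=f$ is a function $u\in S^2_{\rm loc}(\O)$ satisfying the equation almost everywhere.
\end{definition}

Classical solutions are strong solutions. For a function $\omega\ge0$ and $0<d\le1$ let
\[
\mathcal I_\omega(d):=\int_0^d\frac{\omega(r)}r\,dr+d\int_d^1\frac{\omega(r)}{r^2}\,dr .
\]
We say that $\omega$ is \emph{Dini} if $\mathcal I_\omega(1)<\infty$. Polidoro, Rebucci and Stroffolini \cite[Theorems 1.5 and 1.6]{PRS} bound the modulus of continuity of $\partial^2u$, for classical solutions, by a multiple of
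\begin{equation}\label{PRS}
d\sup|u|+d\sup|f|+\mathcal I_{\omega_f}(d)+\sup|\partial^2u|\;\mathcal I_{\omega_A}(d).
\end{equation}
Here $\omega_f,\omega_A$ are the intrinsic moduli of continuity in $(x,t)$. We shall replace them by much smaller quantities.

Let $\T_n$ be the set of measurable functions $\varphi$ vanishing outside $\Q_1$ such that $\varphi(\cdot,t)\in C^n(\R^N)$ and $|D_x^\beta\varphi|\le1$ for $|\beta|\le n$. Let $\T_n^0$ consist of those $\varphi\in\T_n$ with $\int\varphi(x,t)\,dx=0$ for every $t$.

\begin{definition}\label{def}
Let $\O\subset\Q_1$ be open, $g\in L^2(\O)$ and $0<r\le1$. The weak oscillation and the partial mean oscillation of $g$ in $\O$ are
\[
\sigma_g(r):=\sup_z\sup_{\varphi\in\T_1^0}\Big|\int g_{z,r}\,\varphi\Big|,\qquad
\nu_g(r):=\sup_z\inf_{h=h(x'',t)}\|g_{z,r}-h\|_{L^2(\Q_1)},
\]
where $z$ ranges over the points with $\overline{\Q_r(z)}\subset\O$, and $\sup\emptyset=0$. For bounded $g$ we set
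\[
\Omega_g:=\sigma_g+\nu_g^2/\|g\|_{L^\infty(\O)}\qquad(\Omega_0:=0),
\]
and we write $g\in\D(\O)$ if $\Omega_g$ is Dini. For matrices we take the maximum over the entries. Unless otherwise stated, $\O=\Q_1$.
\end{definition}

Neither quantity measures any regularity in $t$. It follows directly from the definition that
\begin{equation}\label{compare}
\Omega_g(r)\le C\sup_z\inf_{h=h(t)}\|g_{z,r}-h\|_{L^1(\Q_1)}\le C\omega_g(r).
\end{equation}
Hence $\D$ contains every bounded function of Dini mean oscillation in $x$.

Our first result concerns coefficients that do not depend on $x$. In this case only the weak oscillation is needed. In the next two statements $z,\z$ are arbitrary points of $\Q_{1/2}$, and $d:=\min\{1,\|z^{-1}\circ\z\|_K\}$.

\begin{theorem}\label{th1}
Assume {\bf[H.1]}, {\bf[H.2]} and $A=A(t)$. Let $u\in L^1(\Q_1)$ be a strong solution of $\L u=f$ in $\Q_1$, where $f\in L^2(\Q_1)$ and $\sigma_f$ is Dini. Then $\partial^2u$ is continuous in $\Q_{1/2}$ and, with $c=c(B,m,\lambda,\Lambda)$:
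\begin{enumerate}
\item[i)] $|\partial^2u(z)|\le c\big(\|u\|_{L^1(\Q_1)}+\mathcal I_{\sigma_f}(1)\big)$;
\item[ii)] $|\partial^2u(z)-\partial^2u(\z)|\le c\big(d\,\|u\|_{L^1(\Q_1)}+\mathcal I_{\sigma_f}(d)\big)$;
\item[iii)] the weak oscillations of $\partial^2u$ and $Yu$ in $\Q_{1/4}$ are Dini.
\end{enumerate}
\end{theorem}

Our main result deals with general coefficients.

\begin{theorem}\label{th2}
Assume {\bf[H.1]}, {\bf[H.2]} and $a_{ij},f\in\D(\Q_1)$. Let $u\in L^2(\Q_1)$ be a strong solution of $\L u=f$ in $\Q_1$, and set
\[
K:=\|u\|_{L^2(\Q_1)}+\|f\|_{L^\infty(\Q_1)}+\mathcal I_{\Omega_f}(1).
\]
Then $\partial^2u$ is continuous in $\Q_{1/2}$, and:
\begin{enumerate}
\item[i)] $|\partial^2u(z)|\le cK$;
\item[ii)] $|\partial^2u(z)-\partial^2u(\z)|\le c\big(Kd+\mathcal I_{\Omega_f}(d)+K\,\mathcal I_{\Omega_A}(d)\big)$;
\item[iii)] $\partial^2u$ and $Yu$ belong to $\D(\Q_{1/4})$.
\end{enumerate}
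The constant $c$ depends only on $B,m,\lambda,\Lambda$ and on the function $r\mapsto\int_0^r\Omega_A(s)\,ds/s$.
\end{theorem}

When $A$ and $f$ are continuous, the corresponding estimate for $Yu=f-\tr(A\partial^2u)$ follows from the equation. In contrast with \eqref{PRS}, the right-hand sides do not involve $\partial^2u$.

The last theorem shows that both conditions defining $\D$ are needed, and in exactly the variables in which we impose them. Fix an even function $\Phi\in C_0^\infty(\R)$, nonincreasing on $[0,\infty)$, with $\Phi=1$ on $[0,\frac54]$ and $\Phi=0$ on $[\frac32,\infty)$. For $1\le i\le N$ and $j\ge1$ let $\Delta^i_j$ be the Fourier multiplier $\Phi(2^{-j}\xi_i)-\Phi(2^{1-j}\xi_i)$, which acts on the variable $x_i$. Given nonnegative numbers $\mathbf c=(c_{i,j})$, let $\mathcal K(\mathbf c)$ be the space of the functions $g\in L^\infty(\R^{N+1})$ such that $\|\Delta_j^ig\|_\infty\le C_g\,c_{i,j}$ for all $i,j$.

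\begin{theorem}\label{th3}
For every $B$ satisfying {\bf[H.1]} and every $\mathbf c$, the following are equivalent.
\begin{enumerate}
\item[a)] $\sum_jc_{i,j}<\infty$ for $i=1,\dots,N$, and $\sum_jj\,c_{i,j}^2<\infty$ for $i=1,\dots,m$.
\item[b)] Whenever {\bf[H.2]} holds and $a_{ij},f\in\mathcal K(\mathbf c)$, every solution $u\in S^2(\Q_1)$ of $\L u=f$ has $\partial^2u$ continuous in $\Q_{1/2}$.
\item[c)] Whenever {\bf[H.2]} holds and $A=aI_m$ with a continuous $a\in\mathcal K(\mathbf c)$, every solution $u\in S^2(\Q_1)$ of $\L u=0$ has $\partial^2u$ essentially bounded near the origin.
\end{enumerate}
\end{theorem}

As an illustration, take $g=\sum_jj^{-\gamma}\cos(2^jx_1)$ with $\gamma>1$. At the scale $2^{-k}$, this lacunary series has modulus of continuity of order $k^{1-\gamma}$ and mean oscillation of order $k^{1/2-\gamma}$. So it is Dini continuous only for $\gamma>2$, and of Dini mean oscillation only for $\gamma>3/2$, while our results apply for every $\gamma>1$. The two groups of variables really behave differently. The sequence equal to $n^{-2}$ for $j=2^n$, $n\ge1$, and to zero otherwise, is admissible in the variables $x''$ and not in the variables $x'$.

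\medskip
Let us place these statements in the literature. For H\"older continuous data we refer to \cite{DP}, to \cite{BB1,LPP} for coefficients measurable in time, and to their bibliographies. Dini continuous data were treated in \cite{PRS} and then by Loher \cite{Lo}. Ipocoana and Rebucci \cite{IR} obtained pointwise expansions for constant coefficients when $f$ has Dini mean oscillation. The closest result for degenerate operators is that of Biagi, Bramanti and Stroffolini \cite{BBS}. They assume that the drift is dilation invariant and that the data are Dini continuous in $x$, uniformly in $t$. They prove global a priori estimates for solutions whose derivatives are already Dini continuous in $x$. They obtain continuity of $\partial^2u$ in $(x,t)$, and a Dini modulus for it, under a log-Dini assumption. As far as interior estimates are concerned, Theorem \ref{th2} removes each of these restrictions. Dong and Wang \cite{DW} recently showed that regularity in $x'$ alone is not enough, and Theorem \ref{th3} says how much is needed in $x''$.

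For $m=N$, Dini mean oscillation was shown to be sufficient by Dong and Kim \cite{DK} in the elliptic case, and by Dong, Escauriaza and Kim \cite{DEK} in the parabolic case. By \eqref{compare} and the example above, our hypothesis is strictly weaker in that setting too. The idea of combining a square Dini condition with a cancellation condition is due to Maz'ya and McOwen \cite{MM1,MM2}. They study elliptic equations at a given point, assuming a square Dini modulus of continuity and the stability of an associated dynamical system. The Dini condition on $\sigma_g$ is a local, time-averaged version of the Besov space $B^0_{\infty,1}$, whose role for the Laplace operator is classical. We do not discuss lower order terms or boundary regularity.

\medskip
We freeze the coefficients to a matrix $A^0(t)$. A version in negative norms of the dyadic method of Wang \cite{Wa}, which is also the method of \cite{PRS}, reduces the problem to bounding the \emph{weak} oscillation of $(A-A^0)\partial^2u$. If $H$ is the Hessian of an approximating polynomial, the term $(A-A^0)H$ only costs $\sigma_A$. The remaining term $(A-A^0)(\partial^2u-H)$ is a product of two small factors, and an iteration of Campanato type shows that both are square summable over the scales. The mean oscillation in $x''$ does not appear because of a gain of velocity averaging type, Proposition \ref{L2}.

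Section 2 collects the facts we need about the frozen operators, and Section 3 contains the preliminary estimates. Section 4 is about Taylor approximation. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections 5, 6 and 7, respectively.

\section{Lie group invariance and fundamental solution}

A constant is called \emph{structural} if it depends only on $B,m,\lambda,\Lambda$. We write $a\les b$ if $a\le Cb$ with $C$ structural, possibly depending also on a fixed order of differentiation.

For $0<r\le1$ let $B^{(r)}=r^2\delta_{1/r}B\delta_r$ and $Y_r=\langle B^{(r)}x,D\rangle-\partial_t$. The blocks of $B^{(r)}$ are $r^{2(l-n+1)}B_{n,l}$. Hence $B^{(r)}$ extends continuously to $r\in[0,1]$ and always satisfies {\bf[H.1]}. The matrix $B^{(0)}$ retains only the blocks $B_1,\dots,B_\kappa$, and the $\delta_r$ are automorphisms of its group. Let $\circ_r$ be the group law defined by $B^{(r)}$. A direct computation gives $\delta_rw\circ\delta_r\z=\delta_r(w\circ_r\z)$ and
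\[
\big(\tr(A_{z,r}\partial^2)+Y_r\big)(r^{-2}u_{z,r})=(\L u)_{z,r}.
\]
By a \emph{model operator} we mean
\[
\M=\tr\big(A^0(t)\partial^2\big)+Y_r,\qquad 0\le r\le1,
\]
with $A^0$ satisfying {\bf[H.2]}. This class is stable under the above translations and rescalings, and all our estimates are uniform in it.

\begin{lemma}\label{remez}
Let $\xi\in\R^N\setminus\{0\}$ and $q(s)=|(e^{sB^{(r)T}}\xi)'|^2$. For every interval $J\subset[-2,2]$ and every $\eta>0$,
\begin{gather}
\big|\{s\in J:q(s)\le\eta\sup\nolimits_Jq\}\big|\les\eta^{\frac1{2N}}|J|,\label{sub}\\
\int_Jq\gtrsim|J|\sup_Jq\gtrsim|J|^{2N+1}|\xi|^2.\label{low}
\end{gather}
\end{lemma}

\begin{proof}
By {\bf[H.1]}, the vectors $(B^{(r)})^ne_i$, with $i\le m$ and $n\le\kappa$, span $\R^N$. So the analytic function $q$ is not identically zero. By compactness in $r$ and $\xi/|\xi|$ we get $\sup_{[-2,2]}q\gtrsim|\xi|^2$.

Choose a component $y$ of $(e^{sB^{(r)T}}\xi)'$ with $m\sup_Jy^2\ge\sup_Jq$, and rescale $J$ to $[0,1]$. By the Cayley--Hamilton theorem, $y$ solves a monic linear differential equation of order $N$ with structurally bounded coefficients. Normalize the vector $(y,\dots,y^{(N-1)})$ to have length one at $0$. Then it has length comparable to one on $[0,1]$, and a structural Lipschitz constant. Thus $\sup|y|\les1$, and $[0,1]$ splits into a bounded number of intervals on each of which $|y^{(l)}|\gtrsim1$ for some $l<N$. If $l\ge1$, the sublevel set lemma of van der Corput (see \cite{CCW}) gives $|\{|y|\le\eta\}|\les\eta^{1/l}$ on that interval. If $l=0$, this set is empty for small $\eta$. This proves \eqref{sub}.

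The first inequality in \eqref{low} follows from \eqref{sub} with a small structural $\eta$. For the second, apply \eqref{sub} to $[-2,2]$ with $\eta=\sup_Jq/\sup_{[-2,2]}q$.
\end{proof}

Let $S=\R^N\times(-1,1)$. We normalize the Fourier transform in $x$ by $g=\int e^{i\langle x,\xi\rangle}\hat g\,d\xi$. The solution of $\M v=0$ which equals $e^{i\langle x,\xi\rangle}$ at time $\tau$ is
\begin{equation}\label{wave}
\exp\Big(i\langle x,\xi(t)\rangle-\int_\tau^t\langle A^0(s)\xi(s)',\xi(s)'\rangle ds\Big),\qquad\xi(s)=e^{(s-\tau)B^{(r)T}}\xi.
\end{equation}
Therefore the solution of $\M v=g$ in $S$ vanishing at $t=-1$ is
\[
\G g(x,t)=-\int_{-1}^t\int_{\R^N}\Gamma(x,t,y,\tau)g(y,\tau)\,dy\,d\tau .
\]
Here $\Gamma(x,t,\cdot,\tau)$ vanishes for $\tau\ge t$. For $\tau<t$ it is the Gaussian density with mean $e^{(t-\tau)B^{(r)}}x$ whose covariance form is twice the integral in \eqref{wave}. The operator $\G$ is bounded on $L^p(S)$, $1\le p\le\infty$. Solving the transformed equation along its characteristics, we also see that $v=\G\M v$ for every $v\in S^2(S)$ with compact support.

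By \eqref{low}, the eigenvalues of the covariance lie between $c(t-\tau)^{2N+1}$ and $C(t-\tau)$. Hence all the derivatives of $\Gamma$ in $(x,y)$ are bounded when $(x,t),(y,\tau)\in\Q_1$ stay at a positive distance from each other. Moreover, the transpose of $\G$ is a time integral of Gaussian convolutions composed with bounded linear maps, so that
\begin{equation}\label{transp}
|D_x^\beta\G^T\varphi|\les1\qquad\text{for }\varphi\in\T_n,\ |\beta|\le n.
\end{equation}

\section{Preliminary results}

We fix $n_0=N+3$ and put
\[
[v]_\rho=\sup_{\varphi\in\T_{n_0}}\Big|\int v_{0,\rho}\,\varphi\Big|,\qquad
[v]^0_\rho=\sup_{\varphi\in\T^0_{n_0}}\Big|\int v_{0,\rho}\,\varphi\Big|.
\]
If $\rho\le\rho'\les\rho$, then $[v]_\rho\les[v]_{\rho'}$ and $[v]^0_\rho\les[v]^0_{\rho'}$. We also fix an even function $\vartheta\in C_0^\infty((-1,1)^N)$ with $\vartheta\ge0$ and $\int\vartheta=1$.

\begin{lemma}\label{harm}
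Let $h\in S^2(\Q_1)$, and suppose that $\M h$ depends only on $t$. Then, for $|\beta|\ge1$,
\[
|D_x^\beta h|+|\partial_tD_x^\beta h|\les[h]_1\quad\text{in }\Q_{1/2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\M h=0$, and let $\eta\in C_0^\infty(\Q_1)$. From $\eta h=\G\M(\eta h)$ and an integration by parts we get, in the interior of $\{\eta=1\}$,
\begin{equation}\label{rep}
h(z)=\int h\,\Big(2\,{\rm div}_m\big(\Gamma(z,\cdot)A^0D_m\eta\big)-\Gamma(z,\cdot)\M\eta\Big).
\end{equation}
The kernel is smooth in both space variables. So all the $x$-derivatives of $h$ are locally bounded in $\Q_1$.

If $\M h=c(t)$, this applies to $h+\int_0^tc$. The vector fields $Z_j=\langle e^{-tB^{(r)}}e_j,D\rangle$, $j=1,\dots,N$, commute with $\M$, and so $\M Z_jh=0$. Write \eqref{rep} for $Z_jh$, with $\eta=1$ on $\Q_{3/4}$, move $Z_j$ onto the kernel, and differentiate in $x$. For $z\in\Q_{1/2}$ the resulting kernels are bounded multiples of elements of $\T_{n_0}$. This bounds $D_x^\beta h$. The bound for $\partial_tD^\beta_xh$ follows by differentiating the equation.
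\end{proof}

Let $\jb\xi=(1+|\xi|^2)^{1/2}$, $\gamma=1/(2N+1)$ and $\e=\gamma^2/2$. We introduce the weights
\[
X(\xi)=\min\{1,\jb{\xi'}\jb\xi^{-\e}\},\qquad Z(\xi)=\jb{\xi'}^2+\jb\xi^{2\e},
\]
and the norms $\|g\|_\X=\|X\hat g\|_{L^2(S)}$ and $\|v\|_\Z=\|Z\hat v\|_{L^2(S)}$. Since $X(\xi+\eta)\les\jb\eta^2X(\xi)$, multiplication by $\varphi\in\T_{n_0}$ is uniformly bounded for $\|\cdot\|_\X$. Since also $|\xi'|^2\le XZ$, we have
\begin{equation}\label{pair}
\Big|\int\varphi\,g\,\partial^2v\Big|\les\|g\|_\X\|v\|_\Z\qquad\text{for }\varphi\in\T_{n_0}.
\end{equation}
With the $L^2$ norm on the right, the next estimate is the familiar maximal regularity (compare \cite{Bo}). We need the weaker norm $\X$, which is small on functions that oscillate rapidly in $x''$ only.

\begin{proposition}\label{L2}
For every $g\in L^2(S)$ we have $\G g\in S^2(S)$, $\M\G g=g$ and $\|\G g\|_\Z\les\|g\|_\X$.
\end{proposition}

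\begin{proof}
Let $v=\G g$. Fix $\xi\ne0$ and put $\xi(t)=e^{tB^{(r)T}}\xi$, $q(t)=|\xi(t)'|^2$ and $R=\jb\xi$. Then $\jb{\xi(t)}$ is comparable to $R$, and by \eqref{wave}
\begin{equation}\label{duh}
|\hat v(\xi(t),t)|\les\int_{-1}^1k(t,s)|\hat g(\xi(s),s)|\,ds,\qquad k(t,s)=e^{-\lambda\int_s^tq}\,\mathbf 1_{s<t}.
\end{equation}
Let $E=\{q\le R^{2\e}\}$ and $F=\{q>R^\gamma\}$, as subsets of $(-1,1)$. We have
\[
Z(\xi(t))\les R^\gamma+q(t)\mathbf 1_F(t),\qquad X(\xi(s))^{-1}\les1+R^\e\mathbf 1_E(s).
\]
The Jacobian of $\xi\mapsto\xi(t)$ is comparable to one. So it is enough to show that the kernels
\[
k_1=R^{\gamma+\e}k,\qquad k_2=q(t)k,\qquad k_3=R^\e\mathbf 1_F(t)\,q(t)k\,\mathbf 1_E(s)
\]
define operators on $L^2(-1,1)$ with norms bounded uniformly in $\xi$. We use Schur's test.

By \eqref{low}, $k\le\exp(-c|\xi|^2(t-s)^{2N+1})$. The integrals of $k_1$ in $s$ and in $t$ are therefore $\les R^{\gamma+\e-2\gamma}\le1$.

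Next, $\int q(t)k\,dt\le1/\lambda$. By \eqref{low} we also have $k\le e^{-c(t-s)q(t)}$, which gives $\int q(t)k\,ds\les1$. This settles $k_2$, and shows that $\int k_3\,dt\les R^\e$.

Finally, let $t\in F$. By \eqref{sub}, $|E\cap[t-h,t]|\les R^{(2\e-\gamma)/(2N)}h$ for every $h>0$. Hence
\[
\int k_3\,ds\le R^\e\int_0^\infty c\,q(t)^2e^{-chq(t)}\,|E\cap[t-h,t]|\,dh\les R^{\e+(2\e-\gamma)/(2N)}.
\]
Since $2\e+(2\e-\gamma)/(2N)=0$, the product of the two bounds for $k_3$ is $\les1$. This proves the estimate. In particular $v,D_mv,\partial^2v\in L^2(S)$, and then $Y_rv\in L^2(S)$ by the equation.
\end{proof}

We now relate the norm $\X$ to Definition \ref{def}. Fix $\chi(x)=\chi_1(x')\chi_2(x'')\in C_0^\infty((-1,1)^N)$, with nonnegative factors, such that $\chi=1$ on $\Q_{3/4}$. Given $z=(x_0,t_0)$, we freeze a function $g$ by setting, for small $|t|$,
\[
g^z(t_0+t):=\int g\big(z\circ(\delta_{\sqrt{|t|}}\,y,t)\big)\vartheta(y)\,dy.
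\]
This is a function of time only, and $A^z$ satisfies {\bf[H.2]}. The same $g^z$ will serve at every scale. Let $\sigma_g^{(n)}\le\sigma_g$ be defined as $\sigma_g$, with $\T_n^0$ in place of $\T_1^0$, and let
\[
\mu_g(r)^2:=\int_0^{4r}\Big(\frac sr\Big)^\e\,\Omega_g(s)\frac{ds}s .
\]

\begin{lemma}\label{osc}
There is a structural $L\ge4$ with the following property. Let $g\in L^2(\O)$, $\overline{\Q_{Lr}(z)}\subset\O$, $n\ge1$ and $h=(g-g^z)_{z,r}$. Then
\begin{align}
\|h\|_{L^1(\Q_1)}&\les\int_0^{4r}\sigma_g(s)\frac{ds}s,\label{o1}\\
\sup_{\varphi\in\T_1^0}\Big|\int g_{z,r}\varphi\Big|&\les\frac1r\int_0^{4r}\sigma_g^{(n)}(s)\,ds,\label{o2}\\
\|\chi h\|_\X^2&\les\|g\|_\infty\,\mu_g(r)^2\qquad\text{if $g$ is bounded.}\label{o3}
\end{align}
In particular, for bounded $g$ the left-hand side of \eqref{o2} is $\les\mu_g(r)^2$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_g^{(n)}$. For $0<\rho\le1$ put
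\[
g_\rho(x,t)=\int g_{z,r}(x+\delta_\rho y,t)\vartheta(y)\,dy.
\]
Define $G_\rho^i$ and $G_\rho$ in the same way, with $\alpha_iy_i\vartheta$ and $\sum_i\partial_{y_i}(\alpha_iy_i\vartheta)$ in place of $\vartheta$. These kernels have mean zero, and
\begin{equation}\label{cald}
-\rho\,\partial_\rho g_\rho=G_\rho=-\sum_i\rho^{\alpha_i}\partial_{x_i}G^i_\rho .
\end{equation}
Let $G$ be one of $G_\rho,G_\rho^i$. Test $g$ on $\Q_{\rho r}(z\circ\delta_rw)$ against the corresponding kernel, multiplied by a sign depending on time. For $w$ in a structurally bounded set, which determines $L$, we find
\begin{equation}\label{axis}
\int_{|t|<\rho^2}|G(w\circ_r(0,t))|\,dt\les\rho^2\sigma(\rho r).
\end{equation}
Take $w=(y,l\rho^2)$, integrate in $y$ over a large ball, and sum over the integers $|l|\le\rho^{-2}$. This gives
\begin{equation}\label{GL1}
\|G\|_{L^1(\Q_1)}\les\sigma(\rho r).
\end{equation}
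We split $h=h_1+h_2$, where
\[
h_1=\int_0^1G_\rho\frac{d\rho}\rho,\qquad
h_2(x,t)=g_1(x,t)-g_1(0,t)-\int_{\sqrt{|t|}}^1G_\rho(0,t)\frac{d\rho}\rho.
\]
Testing against $\vartheta(\cdot-x)-\vartheta$, again multiplied by a sign, we get $\int_{-1}^1|g_1(x,t)-g_1(0,t)|\,dt\les\sigma(s)$ for all $x\in(-1,1)^N$ and $s\in[2r,4r]$. Together with \eqref{axis} for $w=0$, this yields
\begin{equation}\label{h2}
\|h_2\|_{L^1(\Q_1)}\les\frac1r\int_0^{4r}\sigma(s)\,ds.
\end{equation}
Now \eqref{o1} follows from \eqref{GL1} and \eqref{h2}. So does \eqref{o2}, because $\int g_{z,r}\varphi=\int h\varphi$ and $|\int G_\rho\varphi|\les\rho\,\sigma(\rho r)$ by \eqref{cald}.

To prove \eqref{o3} we may assume $\|g\|_\infty=1$. Then $G$ and $h_2$ are bounded, so \eqref{GL1} and \eqref{h2} also bound the squares of their $L^2$ norms. By \eqref{cald}, $\chi G_\rho$ has norm $\les\sigma(\rho r)^{1/2}$ in $L^2(S)$ and $\les\rho\,\sigma(\rho r)^{1/2}$ in $L^2_tH_x^{-1}$. Interpolation and the Cauchy--Schwarz inequality give
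\[
\|\chi h\|_{L^2_tH^{-\e}_x}\les\int_0^1\rho^\e\sigma(\rho r)^{1/2}\frac{d\rho}\rho+\|h_2\|_{L^2(\Q_1)}\les\mu_g(r).
\]
Let $\bar h(x'',t)=\int h\chi_1\,dx'/\int\chi_1$. The map $h\mapsto h-\bar h$ is bounded on $L^2(\Q_1)$ and annihilates the functions of $(x'',t)$. Hence $\|\chi(h-\bar h)\|_{L^2}\les\nu_g(s)$ for every $s\in[2r,4r]$, and this norm is $\les\mu_g(r)$. Finally, since $X(\xi)\le\jb{\xi'}\jb{\xi''}^{-\e}$,
\[
\|\chi\bar h\|_\X\les\|\chi_2\bar h\|_{L_t^2H^{-\e}(\R^{N-m})}\les\|\chi h\|_{L^2_tH^{-\e}(\R^N)}.
\]
The last inequality follows by testing $\chi h$ against products $\tilde\chi(x')\phi(x'')$, where $\tilde\chi$ is a fixed cut-off equal to one on the support of $\chi_1$.
\end{proof}

The coefficients in Theorem \ref{th2} need not be continuous in $x$, since $\sigma_A$ is an average in time. We therefore need an $L^2$ estimate of VMO type. We derive it by Krylov's sharp function argument \cite{Kr}, which was adapted to Kolmogorov operators in \cite{BB2} for a different notion of oscillation. From \cite{BB2} we use the global Sobolev estimate, and only for coefficients independent of $x$. It states that, for a model operator with drift $Y_0$ and $1<p<\infty$,
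\begin{equation}\label{BB}
\|\partial^2v\|_{L^p(\R^{N+1})}\le C(p,B,m,\lambda,\Lambda)\big(\|\M v\|_{L^p(\R^{N+1})}+\|v\|_{L^p(\R^{N+1})}\big)
\end{equation}
whenever $v,D_mv,\partial^2v,Y_0v\in L^p(\R^{N+1})$. As usual, such an estimate for compactly supported functions implies the interior one, by cut-offs and interpolation in $x'$ (see the proof of \cite[Theorem 9.11]{GT}).

\begin{lemma}\label{vmo}
Suppose that $\sigma_A$ is Dini. If $r_1$ and $\int_0^{Cr_1}\sigma_A(s)\,ds/s$ are structurally small, where $C$ is structural, then for $z_0\in\Q_{1/2}$, $r\le r_1$ and $v\in S^2(\Q_{3/4})$,
\[
\|\partial^2v\|_{L^2(\Q_{1/2})}\les\|\tr(A_{z_0,r}\partial^2v)+Y_rv\|_{L^2(\Q_{3/4})}+\|v\|_{L^2(\Q_{3/4})}.
\]
\end{lemma}

\begin{proof}
By scaling and the preceding remark, it suffices to prove $\|\partial^2v\|_2\les\|\L v\|_2$ for $v\in S^2$ with compact support $V\subset\Q_{r_1}(z_0)$.

\smallskip\noindent\emph{Step 1: reduction to the drift $Y_0$.} This is a version of Brunovsk\'y's normal form \cite{Br}. We construct a matrix $T$ with block rows $T_n=(0,\dots,0,I_{m_n},*,\dots,*)$, the identity being in position $n$. The row $T_\kappa$ is determined by this form. Given $T_n$ with $n\ge1$, we have $T_nB=(0,\dots,0,B_n,*,\dots,*)$, with $B_n$ in position $n-1$. Since $B_n$ is onto, we can choose $T_{n-1}$ so that $T_nB=B_nT_{n-1}$. Then $TBT^{-1}-B^{(0)}$ vanishes outside its first $m$ rows, and $Te_i=e_i$ for $i\le m$. In the variables $y=Tx$ the operator $D_m$ is thus unchanged, and
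\[
Y=Y_0+\langle Fy,D_m\rangle
\]
for a constant matrix $F$.

Let $\Q_s^0(z)$ denote the boxes of the homogeneous group of $B^{(0)}$ in the new variables. The matrices $\delta_{1/s}T^{\pm1}\delta_s$ are bounded for $s\le1$. The integral curves of $Y$ and $Y_0$ issuing from the same point of $\Q_1$ differ, after a time $t$, by $O(|t|^{n+1})$ in the $n$th block. Consequently $\Q_s^0(z)\subset\Q_{Cs}(z)$ and $\Q_s(z)\subset\Q^0_{Cs}(z)$ for $z\in\Q_1$ and small $s$.

\smallskip\noindent\emph{Step 2: the sharp function.} Let $g^\#$ and $M_pg=(M|g|^p)^{1/p}$ be the centered sharp and maximal functions for the boxes $\Q^0_s$. We claim that, for every model operator $\M$ with drift $Y_0$,
\begin{equation}\label{sharp}
(\partial^2v)^\#(z)\les M_{4/3}(\M v)(z).
\end{equation}
By invariance it suffices to bound the mean oscillation of $\partial^2 v$ on $\Q^0_{1/2}(0)$ by a multiple of $a:=M_{4/3}(\M v)(0)$. For $l\ge0$ let $w_l$ be the potential, defined by the rescaled operator $\G$, of the restriction of $\M v$ to $\Q^0_{2^l}(0)$. Then $w_l=v$ for large $l$. The interior form of \eqref{BB} gives $\|\partial^2w_0\|_{L^{4/3}(\Q^0_{1/2}(0))}\les a$. In $\Q^0_{2^l}(0)$ we have $\M(w_{l+1}-w_l)=0$, and the mean of $|w_{l+1}-w_l|$ there is $\les4^la$. By Lemma \ref{harm}, the oscillation of $\partial^2(w_{l+1}-w_l)$ on $\Q^0_{1/2}(0)$ is $\les2^{-l}a$. Summing in $l$ proves \eqref{sharp}.

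\smallskip\noindent\emph{Step 3: conclusion.} Given $z\in\R^{N+1}$, let $A^0=A^z$ if $\Q^0_{r_1}(z)$ meets $V$, and $A^0=A^{z_0}$ otherwise. Extend $A^0$ by $\lambda I_m$ to the times at which it is undefined. In the first case $V\subset\Q^0_{Cr_1}(z)$. In the second case $\Q_s^0(z)$ meets $V$ only if $s>r_1$. In both cases \eqref{o1} gives, for all $s>0$,
\[
\frac1{|\Q^0_s(z)|}\int_{\Q_s^0(z)\cap V}|A-A^0|\les\tau:=\int_0^{Cr_1}\sigma_A(\rho)\frac{d\rho}\rho .
\]
From \eqref{sharp} and H\"older's inequality,
\[
(\partial^2v)^\#\les M_{4/3}(|\L v|+|D_mv|)+\tau^{1/12}M_{3/2}(\partial^2v).
\]
We now use the Fefferman--Stein and Hardy--Littlewood inequalities in $L^2$, which hold on the homogeneous group (see \cite[Section 1]{BB2}). We also use the Poincar\'e inequality $\|D_mv\|_2\les r_1\|\partial^2v\|_2$ in the variables $x'$. We obtain $\|\partial^2v\|_2\les\|\L v\|_2+(r_1+\tau^{1/12})\|\partial^2v\|_2$, and the last term can be absorbed.
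\end{proof}

\section{Taylor formula}

Since the coefficients are rough in time, we approximate by functions of the form
\begin{equation}\label{pol}
P(x,t)=p\big((e^{tB^{(r)}}x)'\big)+b(t),
\end{equation}
where $p$ is a polynomial of degree at most two in $\R^m$, and $b\in W^{1,2}$. We write $H(P)=D^2p$. Rescaling preserves both the form \eqref{pol} and the matrix $H(P)$. We have $Y_rP=-b'$, and $\partial^2P$ is a function of $t$ with
\begin{equation}\label{HP}
|\partial^2P(t)-H(P)|\les|t|\,|H(P)|\qquad(|t|\le1).
\end{equation}
Hence, for a given $p$, we can choose $b$ so that $\M P$ is any prescribed $L^2$ function of $t$.

\begin{lemma}\label{taylor}
Let $h\in S^2(\Q_1)$ and $\M h=0$. There is a function $P$ of the form \eqref{pol} with $\M P=0$ and $\sup_{\Q_\theta}|h-P|\les\theta^3[h]_1$ for $0<\theta\le\frac12$.
\end{lemma}

\begin{proof}
Assume $[h]_1=1$. Let $p$ be the second order Taylor polynomial of $x'\mapsto h(x',0,0)$ at $0$. Choose $b$ with $b(0)=0$ and $\M P=0$, and put $v=h-P$. By Lemma \ref{harm}, in $\Q_\theta$ we have $|Dv|\les1$ and $|\partial^2v|\les\theta$. Since $|x''|\les\theta^3$ there, we also have $|v(x,0)|\les\theta^3$. The equation gives $|\partial_tv|\les|\partial^2v|+|x||Dv|\les\theta$, and we integrate in $t$.
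\end{proof}

The next result is an expansion of the Hessian in a weak norm. The constant $H$ does not depend on time, although only the spatial oscillation of $\M u$ is controlled.

\begin{proposition}\label{weak}
Let $u\in S^2(\Q_R)$, $F=\M u$ and $0<\rho\le R\le1$. There is a constant matrix $H$ such that, for all $\varphi\in\T_{n_0+2}$,
\[
\Big|\int\big((\partial^2u)_{0,\rho}-H\big)\varphi\Big|\les\rho\Big(R^{-3}[u]_R+\int_\rho^R[F]^0_s\,\frac{ds}{s^2}\Big).
\]
\end{proposition}

\begin{proof}
By scaling we assume $R=1$. If $\rho>1/8$ we take $H=0$ and integrate by parts. Otherwise let $r_l=2^{-l}$ and choose $k\ge1$ with $r_{k+3}<\rho\le r_{k+2}$. Put $s_0=[u]_1$ and $s_l=[F]^0_{r_l}$ for $l\ge1$. Fix $\eta\in C_0^\infty(\Q_1)$ with $\eta=1$ on $\Q_{1/2}$. For $l\ge1$ define $c_l$ and $w_l$ in $\Q_{r_l}$ by
\[
c_l(t)=\int F(\delta_{r_l}y,t)\vartheta(y)\,dy,\qquad (w_l)_{0,r_l}=r_l^2\,\G\big(\eta\,(F-c_l)_{0,r_l}\big),
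\]
where $\G$ refers to the rescaled model operator. For $\varphi\in\T_{n_0}$ and $\phi=\eta\,\G^T\varphi$ we have
\[
\int(w_l)_{0,r_l}\,\varphi=r_l^2\int F_{0,r_l}(x,t)\Big(\phi(x,t)-\vartheta(x)\int\phi(y,t)\,dy\Big)dx\,dt.
\]
By \eqref{transp}, the bracket is a bounded multiple of an element of $\T_{n_0}^0$. Thus $[w_l]_{r_l}\les r_l^2s_l$.

Set $w_0=u$ and $h_l=w_l-w_{l+1}$, so that $u=h_0+\dots+h_{k-1}+w_k$. In $\Q_{r_{l+2}}$ the function $\M h_l$ depends only on $t$, and $[h_l]_{r_{l+2}}\les r_l^2(s_l+s_{l+1})$. By Lemma \ref{harm}, rescaled,
\[
\sup_{\Q_\rho}|\partial^2h_l-\partial^2h_l(0)|\les\frac\rho{r_l}(s_l+s_{l+1}),\qquad l<k.
\]
Two integrations by parts give $|\int(\partial^2w_k)_{0,\rho}\,\varphi|\les s_k$ for $\varphi\in\T_{n_0+2}$. With $H=\sum_{l<k}\partial^2h_l(0)$, the quantity to be estimated is therefore $\les\rho\sum_{l\le k}s_l/r_l$. To conclude, note that $s_l\les[F]_s^0$ for $l\ge1$ and $s\in[r_l,2r_l]$.
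\end{proof}

\section{Proof of Theorem \ref{th1}}

We first pass from weak expansions to pointwise bounds. Fix $\psi\in C_0^\infty(\Q_1)$ with $\int\psi=1$, and put
\[
U_\rho(z):=\int(\partial^2u)_{z,\rho}\,\psi.
\]

\begin{lemma}\label{point}
Let $u\in L^1(\Q_1)\cap S^2_{\rm loc}(\Q_1)$, and let $R$ be such that $\Q_R(z)\subset\Q_{3/4}$ for all $z\in\Q_{1/2}$. Let $W\ge0$ be such that $W(\rho)/\rho$ is nonincreasing and integrable on $(0,R]$. Suppose that for all $z\in\Q_{1/2}$ and $\rho\le R$ there is a constant matrix $H$ with
\begin{equation}\label{W}
\Big|\int\big((\partial^2u)_{z,\rho}-H\big)\varphi\Big|\le W(\rho)\qquad\text{for all }\varphi\in\T_{n_0+2}.
\end{equation}
Then $\partial^2u$ has a continuous representative in $\Q_{1/2}$, and for $z,\z\in\Q_{1/2}$
\[
|\partial^2u(z)|\les R^{-Q-4}\|u\|_{L^1(\Q_1)}+\int_0^RW(\rho)\frac{d\rho}\rho,\qquad
|\partial^2u(z)-\partial^2u(\z)|\les\int_0^dW(\rho)\frac{d\rho}\rho.
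\]
The second bound holds when $d=\|z^{-1}\circ\z\|_K\le R/L'$, with $L'$ structural.
\end{lemma}

\begin{proof}
Applying \eqref{W} to two test functions with the same integral, we get $|U_\rho(z)-U_{\rho'}(z)|\les W(\rho)$ for $\rho/2\le\rho'\le\rho$. Moreover $W(\rho)\le2\int_{\rho/2}^\rho W(s)\,ds/s$. So the continuous functions $U_\rho$ converge uniformly in $\Q_{1/2}$ as $\rho\to0$. They converge to $\partial^2u$ in $L^1(\Q_{1/2})$, and therefore
\[
|\partial^2u-U_\rho|\les\int_0^\rho W(s)\frac{ds}s\qquad\text{in }\Q_{1/2}.
\]
The first bound follows by taking $\rho=R$ and integrating by parts in $U_R$.

For the second, write $\z=z\circ\delta_dw$ with $\|w\|_K=1$. Then $\z\circ\delta_dy=z\circ\delta_d(w\circ_dy)$, and $w\circ_d\Q_1\subset\Q_{L'}$ for a structural $L'\ge1$. Thus both $U_d(z)$ and $U_d(\z)$ are integrals of $(\partial^2u)_{z,L'd}$ against functions of integral one which are bounded multiples of elements of $\T_{n_0+2}$. Hence
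\[
|U_d(z)-U_d(\z)|\les W(L'd)\le L'W(d)\le L'\int_0^dW(s)\frac{ds}s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix a structural $R$ as in Lemma \ref{point}. After a left translation by $z\in\Q_{1/2}$, the operator $\L$ is a model operator, and $[f]_s^0\le\sigma_f(s)$ for $s\le R$. Proposition \ref{weak} gives \eqref{W} with
\[
W(\rho)=C\rho\Big(\|u\|_{L^1(\Q_1)}+\int_\rho^1\sigma_f(s)\frac{ds}{s^2}\Big).
\]
By Fubini's theorem, $\int_0^dW(\rho)\,d\rho/\rho=C\big(d\|u\|_{L^1(\Q_1)}+\mathcal I_{\sigma_f}(d)\big)$. This proves the continuity, i), and ii) for $d\le R/L'$. For larger $d$, ii) follows from i).

By \eqref{W}, the modulus $\sigma^{(n_0+2)}_{\partial^2u}(\rho)$ relative to $\Q_{1/2}$ is at most $W(\rho)$ for $\rho\le R$. Test functions may be multiplied by bounded functions of $t$. So the same modulus of $Yu=f-\tr(A(t)\partial^2u)$ is $\les\sigma_f+W$. Now iii) follows from \eqref{o2}, with $\O=\Q_{1/2}$, $z\in\Q_{1/4}$ and $r$ small, and Fubini's theorem.
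\end{proof}

\section{Variable coefficients}

\begin{proof}[Proof of Theorem \ref{th2}]
Dividing $u$ and $f$ by $K$, we assume $K=1$. We shall choose first a structural $\theta\in(0,\frac14]$, and then a small $r_0>0$. We require from the start that Lemma \ref{vmo} applies for $r\le r_0$, that $\Q_{2Lr_0}(z)\subset\Q_{3/4}$ for all $z\in\Q_{1/2}$, and that
\[
\tau^2:=r_0+\int_0^{4r_0}\Omega_A(s)\frac{ds}s\le1 .
\]
Note that $\tau\to0$ as $r_0\to0$. The implicit constants do not depend on $r_0$.

Fix $z\in\Q_{1/2}$ and translate it to the origin. Let $A^0=A^z$, $f^0=f^z$ and $\M=\tr(A^0\partial^2)+Y$. Put
\[
r_k=\theta^kr_0,\qquad \mathfrak a_k=\mu_A(r_k),\qquad\mathfrak f_k=\mu_f(r_k).
\]
From the definition of $\mu_g$,
\begin{equation}\label{l2}
\sum_k\mathfrak a_k^2\les\tau^2,\qquad\sum_k\mathfrak f_k^2\les1.
\end{equation}
We construct functions $P_k$ of the form \eqref{pol} with $\M P_k=f^0$, starting from $P_0=-\int_0^tf^0$. We write
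\[
H_k=H(P_k),\qquad v_k=r_k^{-2}(u-P_k)_{0,r_k},\qquad e_k=\|v_k\|_{L^2(\Q_1)},\qquad g_k=\mathfrak f_k+\mathfrak a_k|H_k|.
\]
Thus $H_0=0$ and $e_0\le C(r_0)$. In Steps 1--3 we work in the variables rescaled by $r_k$, without changing the names of the operators and of the data. There $\partial^2P_k$ stands for $(\partial^2P_k)_{0,r_k}$.

\smallskip\noindent\emph{Step 1: decomposition of $v_k$.} We have
\[
\L v_k=F_1:=f-f^0-\tr\big((A-A^0)\partial^2P_k\big).
\]
Since $\partial^2P_k$ is a function of $t$ bounded by $C|H_k|$, \eqref{o3} gives $\|\chi F_1\|_\X\les g_k$. By Proposition \ref{L2}, $w_1=\G(\chi F_1)$ satisfies $\|w_1\|_\Z\les g_k$. In $\Q_{3/4}$ we have $\L(v_k-w_1)=-\tr((A-A^0)\partial^2w_1)$. Lemma \ref{vmo} then yields
\begin{equation}\label{hess}
\|\partial^2v_k\|_{L^2(\Q_{1/2})}\les e_k+g_k.
\end{equation}
Let $F_2=-\mathbf 1_{\Q_{1/2}}\tr((A-A^0)\partial^2v_k)$, $w_2=\G F_2$ and $h=v_k-w_1-w_2$. Then
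\begin{equation}\label{dec}
\M h=0\ \text{ in }\Q_{1/2},\qquad\|w_2\|_\Z+\|h\|_{L^2(\Q_{1/2})}\les e_k+g_k.
\end{equation}
By \eqref{o1}, $\|A-A^0\|_{L^2(\Q_1)}\les\tau$. So \eqref{duh} gives $\sup|\hat w_2|\les\|F_2\|_{L^1}\les\tau(e_k+g_k)$. We use this bound for $|\xi|\le\tau^{-1/N}$, and the bound for $\|w_2\|_\Z$ for the other frequencies. We obtain
\[
\|w_2\|_{L^2(S)}\les\tau^{2\e/N}(e_k+g_k).
\]

\smallskip\noindent\emph{Step 2: construction of $P_{k+1}$.} Lemma \ref{taylor}, rescaled to $\Q_{1/2}$, provides $P$ with $\M P=0$ and $|h-P|\le C\theta^3(e_k+g_k)$ in $\Q_\theta$. Let $P_{k+1}=P_k+r_k^2P(\delta_{1/r_k}\cdot)$ in the original variables. Since $v_k-P=(h-P)+w_1+w_2$,
\[
e_{k+1}\le C\theta(e_k+g_k)+C\theta^{-3-Q/2}\big(g_k+\tau^{2\e/N}(e_k+g_k)\big),
\]
with $C$ independent of $\theta$. Fix $\theta$ so that $C\theta\le\frac12\theta^{3/4}$. If $r_0$ is small enough, we get
\begin{equation}\label{rec}
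e_{k+1}\le\theta^{3/4}e_k+Cg_k.
\end{equation}

\smallskip\noindent\emph{Step 3: the weak oscillation of $F:=\M u$.} We have
\[
F=f-\tr\big((A-A^0)\partial^2P_k\big)-\tr\big((A-A^0)\partial^2v_k\big).
\]
Let $\varphi\in\T^0_{n_0}$ vanish outside $\Q_{1/8}$. Since $A^0$ and $\partial^2P_k$ depend only on $t$, Lemma \ref{osc} shows that the first two terms contribute $\les\mathfrak f_k^2+\mathfrak a_k^2|H_k|$ to $|\int F\varphi|$.

In the third term we may replace $A-A^0$ by $\chi(A-A^0)$. We may also replace $v_k$ by $\tilde v=w_1+w_2+\eta h$, where $\eta\in C_0^\infty(\Q_{1/4})$ equals one on $\Q_{1/8}$. By Step 1 and Lemma \ref{harm}, $\|\tilde v\|_\Z\les e_k+g_k$. By \eqref{pair} and \eqref{o3}, the third term contributes $\les\mathfrak a_k(e_k+g_k)$.

Returning to the original variables, with $\rho_k=r_k/8$, we have proved that
\begin{equation}\label{b}
[F]^0_s\les b_k:=\mathfrak f_k^2+\mathfrak a_k^2|H_k|+\mathfrak a_k(e_k+g_k)\qquad\text{for }\rho_{k+1}\le s\le\rho_k.
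\end{equation}

\smallskip\noindent\emph{Step 4: the matrices $H_k$ are bounded.} Apply Proposition \ref{weak} with $R=\rho_0$, and note that $\rho_0^{-2}[u]_{\rho_0}\les1+e_0$. For $\rho_{k+1}\le\rho\le\rho_k$ we find a constant matrix $H$ such that
\begin{equation}\label{wk}
\sup_{\varphi\in\T_{n_0+2}}\Big|\int\big((\partial^2u)_{0,\rho}-H\big)\varphi\Big|\les\theta^k(1+e_0)+\sum_{l\le k}\theta^{k-l}b_l.
\end{equation}
Up to a structural factor, the right-hand side also bounds $|U_{\rho_{k+1}}(0)-U_{\rho_k}(0)|$. On the other hand, integration by parts and \eqref{HP} give $|U_{\rho_k}(0)-H_k|\les e_k+r_0^2|H_k|$. Summing over the scales, we get for small $r_0$
\begin{equation}\label{Hk}
|H_k|\les1+e_0+e_k+\sum_{l<k}b_l.
\end{equation}
Let $M_n=\max_{k\le n}|H_k|$, and let $\|\cdot\|$ be the $\ell^2$ norm over the indices $0,\dots,n$. From \eqref{l2}, \eqref{rec} and the Cauchy--Schwarz inequality we find successively
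\[
\|g\|\les1+\tau M_n,\qquad\|e\|\les1+e_0+\tau M_n,\qquad\sum_{l\le n}b_l\les1+e_0+\tau M_n.
\]
Thus \eqref{Hk} gives $M_n\les1+e_0+\tau M_n$. We now fix $r_0$ so small that the last term can be absorbed. Then $\sup_k|H_k|\le c$. From here on, $c$ denotes constants depending only on the structure and on $r_0$. In particular they do not depend on $z$.

\smallskip\noindent\emph{Step 5: conclusion.} Let $\Omega=\Omega_f+\Omega_A$ and $\mu^2=\mu_f^2+\mu_A^2$. Now $g_k\le c\mu(r_k)$. Iterating \eqref{rec} and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{fin}
e_k^2+g_k^2+b_k\le c\Big(\theta^{5k/4}+\sum_{l\le k}\theta^{5(k-l)/4}\mu(r_l)^2\Big).
\end{equation}
Since $5/4>1$, the right-hand side of \eqref{wk} is at most $c\big(\theta^k+\sum_{l\le k}\theta^{k-l}\mu(r_l)^2\big)$. Also $\mu(r_l)\les\mu(r)$ for $r\in[r_l,2r_l]$. Hence \eqref{W} holds for every $z\in\Q_{1/2}$, with $R=\rho_0$ and
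\[
W(\rho)=c\rho\Big(1+\int_\rho^{2r_0}\mu(r)^2\frac{dr}{r^2}\Big).
\]
For $d\le\rho_0$, Fubini's theorem gives
\[
\int_0^dW(\rho)\frac{d\rho}\rho\le cd+c\int_0^1\Omega(s)\int_{s/4}^\infty\min\Big\{1,\frac dr\Big\}\Big(\frac sr\Big)^\e\frac{dr}r\,\frac{ds}s\le c\big(d+\mathcal I_\Omega(d)\big).
\]
Lemma \ref{point} now yields the continuity, i), and ii) for $d\le\rho_0/L'$. For larger $d$, ii) follows from i).

It remains to prove iii). Let $\varphi\in\T^0_{n_0+2}$, $z\in\Q_{1/2}$ and $\rho\le\rho_0$. By \eqref{W}, \eqref{b} and \eqref{fin}, the integrals of $(\partial^2u)_{z,\rho}$ and of $(Yu)_{z,\rho}=(F-\tr(A^0\partial^2u))_{z,\rho}$ against $\varphi$ are bounded by $cW(\rho)$. As in Section 5, \eqref{o2} shows that $\sigma_{\partial^2u}$ and $\sigma_{Yu}$, relative to $\Q_{1/4}$, are Dini.

Since $\partial^2P_k$ depends only on $t$, \eqref{hess} shows that $\nu_{\partial^2u}(\rho)^2$ is bounded by the right-hand side of \eqref{fin} for $\rho_{k+1}\le\rho\le\rho_k$. This bound is summable in $k$, so $\nu_{\partial^2u}^2$ is Dini. Finally, the equation and i) show that $Yu$ is bounded and that $\nu_{Yu}\le c(\nu_f+\nu_A+\nu_{\partial^2u})$.
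\end{proof}

\section{Proof of Theorem \ref{th3}}

It is clear that b) implies c).

\begin{proof}[Proof that a) implies b)]
By Theorem \ref{th2}, it suffices to show that $\mathcal K(\mathbf c)\subset\D(\Q_1)$. Let $g\in\mathcal K(\mathbf c)$. In this proof the constants may depend on $g$ and $\mathbf c$. For each $i$ we write $g=g^i+\sum_j\Delta_j^ig$. By Bernstein's inequalities,
\[
\|\partial_{x_i}g^i\|_\infty\les1,\qquad\|\partial_{x_i}\Delta^i_jg\|_\infty\les2^jc_{i,j},\qquad\Delta_j^ig=\partial_{x_i}G_{i,j}\ \text{ with }\ \|G_{i,j}\|_\infty\les2^{-j}c_{i,j}.
\]
At each fixed time, $g_{z,r}$ is obtained from $g$ by a Euclidean translation and the dilation $\delta_r$.

Fix $\vartheta_1\in C_0^\infty(-1,1)$ with integral one, and let $\Pi_i\varphi=\vartheta_1(x_i)\int\varphi\,dx_i$. Every $\varphi\in\T_1^0$ is the sum of the functions $\varphi_i=(I-\Pi_i)\Pi_{i-1}\cdots\Pi_1\varphi$. Each $\varphi_i$ is a bounded multiple of an element of $\T_1$, and has mean zero in $x_i$. We test the $i$th decomposition of $g$ against $\varphi_i$. We use the cancellation of $\varphi_i$ for $g^i$ and when $2^jr^{\alpha_i}\le1$, and we integrate by parts otherwise. This gives
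\[
\sigma_g(r)\les r+\sum_{i=1}^N\sum_jc_{i,j}\min\{2^jr^{\alpha_i},(2^jr^{\alpha_i})^{-1}\}.
\]
Hence $\sigma_g$ is Dini.

Let $E_i$ denote the average over $x_i\in(-1,1)$. These are commuting orthogonal projections in $L^2(\Q_1)$, so $\|h-E_1\cdots E_mh\|_2\le\sum_{i\le m}\|h-E_ih\|_2$. Fix $i\le m$, and a Schwartz function $\omega(x_i)$ with $|\omega|\ge1$ on $(-1,1)$ and spectrum in $[-\frac18,\frac18]$. The functions $\omega\,(\Delta_j^ig)_{z,r}$ with $2^jr>1$ have spectra of bounded overlap in the variable $x_i$. We apply Plancherel's theorem to them, and the derivative bounds to the other terms. We get
\[
\nu_g(r)^2\les\sum_{i=1}^m\Big[\Big(r+\sum_{2^jr\le1}2^jr\,c_{i,j}\Big)^2+\sum_{2^jr>1}c_{i,j}^2\Big].
\]
The expression in round brackets is bounded and Dini. The integral of the last sum against $dr/r$ on $(0,1)$ equals $(\log2)\sum_jjc_{i,j}^2$. Hence $\nu_g^2$ is Dini.
\end{proof}

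For the remaining implication we build coefficients for which every term of the perturbation series has a nonnegative Fourier transform. This device is familiar from blow-up proofs, see for instance \cite{MS}.

\begin{proof}[Proof that c) implies a)]
Let $\Delta_m=\tr\partial^2$, $\M=\Delta_m+Y$ and $\mathcal R=\Delta_m\G$. By Proposition \ref{L2}, $\mathcal R$ is bounded on $L^2(S)$. Put
\[
q_\xi(s)=|(e^{sB^T}\xi)'|^2,\qquad k(s,\xi)=q_\xi(s)\exp\Big(-\int_0^sq_\xi\Big).
\]
By \eqref{wave}, if $\hat g\ge0$ then $\widehat{\mathcal Rg}\ge0$, and for every Borel set $V\subset\R^N$
\begin{equation}\label{mass}
\int_V\widehat{\mathcal Rg}(\xi,t)\,d\xi=\int_{-1}^t\int\mathbf 1_V\big(e^{(t-s)B^T}\xi\big)\,k(t-s,\xi)\,\hat g(\xi,s)\,d\xi\,ds.
\end{equation}
We call $\int_V\hat g(\xi,t)\,d\xi$ the \emph{mass} of $g$ in $V$ at time $t$. Let
\[
p(t)=\sum_{i\le m}|e^{tB}e_i|^2\gtrsim1,\qquad P(x,t)=\tfrac12|e^{tB}x|^2+\int_0^tp .
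\]
Then $\M P=0$ and $\Delta_mP=p$.

Suppose that $b\in L^2(S)$ is real and continuous, with $\hat b\ge0$ and $\|b\|_\infty$ small. The series $G=\sum_{n\ge0}(b\mathcal R)^n(bp)$ converges in $L^2(S)$, and $G=b(p+\mathcal RG)$. Therefore $u=P+\G G\in S^2(\Q_1)$ satisfies
\[
(1-b)\Delta_mu+Yu=0,\qquad\Delta_mu-p=\mathcal RG=\mathcal R(bp)+\mathcal R\big(b\mathcal R(bp)\big)+\cdots.
\]
All the terms of the last series have nonnegative Fourier transforms.

If $\partial^2u$ is bounded near the origin, then the total mass of $\mathcal RG$ is essentially bounded for $t$ near $0$. To see this, test $\mathcal RG(\cdot,t)$ against a compactly supported approximate identity with nonnegative Fourier transform, and use Fatou's lemma. So, if a) fails, it suffices to find such a $b\in\mathcal K(\mathbf c)$ for which the total mass of one term of the series tends to infinity as $t\to0^-$.

Fix $\Psi$ such that $\hat\Psi\ge0$ is smooth, even, supported in the unit ball and of integral one. Then $\Psi$ is real and $|\Psi|\le1$. For the index $i$ chosen below, let $r_j=2^{-j/\alpha_i}$ and $I_j=(-r_j^2,-r_{j+1}^2)$. Let $I_j'$ be the middle half of $I_j$, and choose $\beta_j\in C_0(I_j)$ with $0\le\beta_j\le1$ and $\beta_j=1$ on $I_j'$. Below, $j_0$ is large and $\eta>0$ is small, and the implicit constants may depend on $\eta$.

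A function whose spectrum satisfies $\frac342^j\le|\xi_i|\le\frac542^j$, and $|\xi_l|\le1$ for $l\ne i$, is fixed by $\Delta_j^i$ and annihilated by all the other blocks. Hence both functions $b$ defined below belong to $\mathcal K(\mathbf c)$.

\smallskip\noindent\emph{Case 1: $\sum_jc_{i,j}=\infty$ for some $i\le N$.} Choose $0\le c_j\le\min\{1,c_{i,j}\}$ with $c_j\to0$ and $\sum c_j=\infty$. Let
\[
b(x,t)=\eta\,\Psi(x)\sum_{j\ge j_0}\beta_j(t)\,c_j\cos(2^jx_i).
\]
This function is continuous because $c_j\to0$. For $s\in I_j$, on the support of $\hat b(\cdot,s)$ we have $\frac12\le|\delta_{r_j}\xi|\le2$. Moreover
\[
r^2q_\xi(r^2s)=|(e^{sB^{(r)T}}\delta_r\xi)'|^2.
\]
For these $\xi$ it follows that $\int_0^{r_j^2}q_\xi\les1$. By \eqref{low}, we then have $\int_{I_j'}k(t-s,\xi)\,ds\gtrsim1$ whenever $-r_{j+1}^2<t<0$. By \eqref{mass}, the total mass of $\mathcal R(bp)$ at time $t<0$ is
\[
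\gtrsim\sum_{j\ge j_0,\ r_{j+1}^2>|t|}c_j,
\]
which tends to infinity as $t\to0^-$.

\smallskip\noindent\emph{Case 2: $\sum_jc_{i,j}<\infty$ and $\sum_jjc_{i,j}^2=\infty$ for some $i\le m$.} Write $c_j=c_{i,j}$. Now $r_n=2^{-n}$, and we let
\[
b(x,t)=\eta\,\Psi(x)\sum_{n\ge j_0}\beta_n(t)\sum_{j\ge n+3}c_j\Big(\cos(2^jx_i)+\cos\big((2^j+2^n)x_i\big)\Big).
\]
This function is continuous because $\sum c_j<\infty$. Let $l\ge j_0$, let $\xi$ be within distance $3$ of $\pm2^le_i$, and let $0\le s\le4^{-l}$. Since $j_0$ is large and $i\le m$,
\begin{equation}\label{kl}
|e^{sB^T}\xi-\xi|\le1,\qquad k(s,\xi)\gtrsim4^l.
\end{equation}

Let $s$ belong to the right half of $I_n'$, and let $j\ge n+3$. Then $(s-4^{-j},s)\subset I_n'$. By \eqref{mass} and \eqref{kl} with $l=j$, at time $s$ the function $\mathcal R(bp)$ has mass $\gtrsim c_j$ in the ball of radius $2$ about $-2^je_i$. These balls are disjoint. At the same time $b$ has mass $\gtrsim c_j$ in the unit ball about $(2^j+2^n)e_i$. Consequently, at time $s$ the product $b\mathcal R(bp)$ has mass $\gtrsim\sum_{j\ge n+3}c_j^2$ in the ball of radius $3$ about $2^ne_i$.

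We apply \eqref{mass} and \eqref{kl} once more, now with $l=n$, and recall that $|I_n'|\gtrsim4^{-n}$. The total mass of $\mathcal R(b\mathcal R(bp))$ at time $t<0$ is
\[
\gtrsim\sum_{n\ge j_0,\ 4^{-n-1}>|t|}\ \sum_{j\ge n+3}c_j^2 .
\]
As $t\to0^-$ this tends to $\sum_{j\ge j_0+3}(j-j_0-2)c_j^2=\infty$. The proof is complete.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BB1} S. Biagi, M. Bramanti, Schauder estimates for Kolmogorov-Fokker-Planck operators with coefficients measurable in time and H\"older continuous in space, \emph{J. Math. Anal. Appl.} 533 (2024), 127996.
\bibitem{BB2} S. Biagi, M. Bramanti, Global Sobolev theory for Kolmogorov-Fokker-Planck operators with coefficients measurable in time and VMO in space, arXiv:2405.09358.
\bibitem{BBS} S. Biagi, M. Bramanti, B. Stroffolini, KFP operators with coefficients measurable in time and Dini continuous in space, \emph{J. Evol. Equ.} (2024); arXiv:2305.11641.
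\bibitem{Bo} F. Bouchut, Hypoelliptic regularity in kinetic equations, \emph{J. Math. Pures Appl.} 81 (2002), 1135--1159.
\bibitem{Br} P. Brunovsk\'y, A classification of linear controllable systems, \emph{Kybernetika} 6 (1970), 173--188.
\bibitem{CCW} A. Carbery, M. Christ, J. Wright, Multidimensional van der Corput and sublevel set estimates, \emph{J. Amer. Math. Soc.} 12 (1999), 981--1015.
\bibitem{DP} M. Di Francesco, S. Polidoro, Schauder estimates, Harnack inequality and Gaussian lower bound for Kolmogorov-type operators in non-divergence form, \emph{Adv. Differential Equations} 11 (2006), 1261--1320.
\bibitem{DEK} H. Dong, L. Escauriaza, S. Kim, On $C^{1/2,1}$, $C^{1,2}$, and $C^{0,0}$ estimates for linear parabolic operators, arXiv:1912.08762.
\bibitem{DK} H. Dong, S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators, \emph{Comm. Partial Differential Equations} 42 (2017), 417--435.
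\bibitem{DW} H. Dong, W. Wang, Several counterexamples to kinetic Schauder estimates, arXiv:2607.20682.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{IR} E. Ipocoana, A. Rebucci, Pointwise estimates for degenerate Kolmogorov equations with $L^p$-source term, arXiv:2105.02152.
\bibitem{Kr} N. V. Krylov, Parabolic and elliptic equations with VMO coefficients, \emph{Comm. Partial Differential Equations} 32 (2007), 453--475.
\bibitem{LP} E. Lanconelli, S. Polidoro, On a class of hypoelliptic evolution operators, \emph{Rend. Sem. Mat. Univ. Politec. Torino} 52 (1994), 29--63.
\bibitem{Lo} A. Loher, Quantitative Schauder estimates for hypoelliptic equations, arXiv:2305.00463.
\bibitem{LPP} G. Lucertini, S. Pagliarani, A. Pascucci, Optimal Schauder estimates for kinetic Kolmogorov equations with time measurable coefficients, arXiv:2304.13392.
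\bibitem{MM1} V. Maz'ya, R. McOwen, Differentiability of solutions to second-order elliptic equations via dynamical systems, arXiv:1004.1618.
\bibitem{MM2} V. Maz'ya, R. McOwen, Second-order differentiability for solutions of elliptic equations in the plane, arXiv:1303.3254.
\bibitem{MS} S. Montgomery-Smith, Finite time blow up for a Navier--Stokes like equation, \emph{Proc. Amer. Math. Soc.} 129 (2001), 3025--3029.
\bibitem{PRS} S. Polidoro, A. Rebucci, B. Stroffolini, Schauder type estimates for degenerate Kolmogorov equations with Dini continuous coefficients, arXiv:2102.10381.
\bibitem{Wa} X.-J. Wang, Schauder estimates for elliptic and parabolic equations, \emph{Chinese Ann. Math. Ser. B} 27 (2006), 637--642.
\end{thebibliography}

\end{document}
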